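# A Short Proof of the Optimal Error Exponent for Distributed Detection with Empirically Observed Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a fusion center that must classify a source sequence using two training sequences, all three observed through noisy channels. He, Zhou and Tan characterized the best type-II error exponent when the type-I exponent is at least $\lambda$ for every pair of generating distributions. We give a short proof of this characterization. Both directions follow from the log-sum inequality, combined with a separating hyperplane for achievability and a variance bound for the converse. The proof does not count types, estimate type classes or round distributions, and it needs no support assumptions. We also show that the original statement needs one correction: it can fail at a single explicit value $\lambda_0$. We prove it at every other value. If the two target distributions have a common support point, then $\lambda_0=0$ and no positive $\lambda$ is excluded.

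## I. Introduction

In distributed detection, sensors compress their observations and a fusion center tests a hypothesis using the compressed data [1]. When the generating distributions are unknown, labelled training sequences may take their place, as in Gutman's classification problem [2]. He, Zhou and Tan [3] combined these two models. Their main result [3, Theorem 1] is a single-letter formula for the optimal type-II error exponent.

Their proof uses the method of types throughout. The achievability part enumerates tuples of types. The converse replaces an arbitrary test by a type-based one, bounds the sizes of type classes, identifies by contradiction the types that must be accepted, and then approximates distributions by types. In this paper, we show that all these steps can be dropped, because the null hypothesis is a convex set of tuples of output distributions.

### A. Main Contributions

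Firstly, we derive the formula by applying the log-sum inequality twice. For achievability, we choose a test whose two decision regions are both convex, and we compare each error event with its own mean empirical distribution. For the converse, we apply the inequality to whichever decision region has probability at least one half under an intermediate distribution.

Secondly, the same argument gives an achievability bound at every sample size, with no correction term. It also recovers the optimality of the generalized Gutman test of [3].

Finally, we show by a counterexample that the formula can fail at the smallest $\lambda$ for which it is finite. This is the only value that we exclude.

### B. Related Works

The type-based approach goes back to Hoeffding [4] and was developed for classification by Gutman [2] and by Levitan and Merhav [5]. Li and Wang [6] observe that the arguments of [5] adapt to several independent sequences with fully supported distributions. Ramdas [7, Appendix E.3] treats the two-sample problem without channels, using type bounds for achievability and convex mixing with two changes of measure for the converse. Our converse is of this kind, and such changes of measure are classical; see Blahut [8].

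A second approach uses Rényi divergences. Mosonyi, Szilágyi and Weiner [9] determined the error exponents for compact convex hypotheses on a finite alphabet. Vera-Sigüenza and Esposito [10] obtained finite-sample bounds from a joint Rényi projection, and exact exponents under full support. Both works concern a single sequence and use a minimax theorem. We work directly with the relative entropy formula of [3], so we need neither a Rényi projection nor an exchange of optimizations.

Our tools are not new. Lemma 4(a) below is a version, for several samples, of Csiszár's inequality for convex sets [11, Theorem 1], and the idea of conditioning and then averaging is his. Linear tests between convex sets appear in the robust testing work of Pandit and Meyn [12], and in that of Goldenshluger, Juditsky and Nemirovski [13], who build on Le Cam and Birgé. Our value $\lambda_0$ is the analogue of the order-zero Rényi threshold in [9]. What we add is the combination of these tools into a short, complete proof for the model of [3], and the correction at $\lambda_0$.

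### C. Paper Outline

Section II describes the model, states the results and discusses $\lambda_0$. Section III concludes. Appendix A proves the main theorem. Appendices B and C prove the supplementary statements and are not needed for it.

### D. Notation

We write $[K]=\{1,\dots,K\}$, and $\mathcal P(\mathcal X)$ for the set of distributions on $\mathcal X$. The output distribution of a channel $W$ with input distribution $P$ is $PW$. The point mass at $x$ is $\delta_x$, and $Q\ll R$ means $\operatorname{supp}Q\subseteq\operatorname{supp}R$. Logarithms are natural and $0\cdot\infty=0$.

We use three textbook facts about convexity:

- The relative entropy $D(Q\|R)\in[0,\infty]$ is jointly convex and lower semicontinuous.
- Two disjoint nonempty compact convex sets in $\mathbb R^d$ are strictly separated by an affine function [14, Corollary 11.4.2].
- A finite convex function on an open interval is continuous [14, Theorem 10.1].

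## II. Binary Distributed Detection with Training Samples

### A. Problem Formulation

Fix finite alphabets $\mathcal X$ and $\mathcal Z$, channels $W_1,\dots,W_K$ from $\mathcal X$ to $\mathcal Z$, and $\alpha\ge0$. Let $N=\lceil\alpha n\rceil$. The training sequences $Y_1^N$ and $Y_2^N$ are i.i.d. with distributions $P_1$ and $P_2$. Under hypothesis $\mathrm H_\nu$, $\nu\in[2]$, the source sequence $X^n$ is i.i.d. with distribution $P_\nu$. The three sequences are independent.

The $i$-th source symbol is sent through $W_{h(i)}$, and the $i$-th symbol of each training sequence is sent through $W_{g(i)}$. All channel uses are independent. The maps $h:[n]\to[K]$ and $g:[N]\to[K]$ may depend on $n$. The fractions of source and training symbols assigned to $W_k$ converge to $a_k$ and $b_k$ respectively.

A test $\gamma$ maps the $n+2N$ channel outputs to $\{\mathrm H_1,\mathrm H_2\}$. Let $\beta_\nu(\gamma,P_1,P_2)$ be its error probability under $\mathrm H_\nu$. Given $\lambda\geq 0$, we call $\gamma$ *admissible* if
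$$
\beta_1(\gamma,\tilde P_1,\tilde P_2)\le e^{-n\lambda}\qquad\text{for all }(\tilde P_1,\tilde P_2)\in\mathcal P(\mathcal X)^2 .
$$
For a fixed target pair $(P_1,P_2)$, the optimal type-II exponent of [3] is
$$
E_n^*(\lambda):=\max_{\gamma\text{ admissible}}\ \frac1n\log\frac1{\beta_2(\gamma,P_1,P_2)}\ \in[0,\infty].
$$

### B. Definitions

Group the outputs into $3K$ *blocks* $j=(i,k)$, where $i\in\{0,1,2\}$ names the sequence ($0$ for the source) and $k$ names the channel. Block $j$ has length $n_j$, and $n_j/n\to w_j$, where
$$
w_{(0,k)}=a_k,\qquad w_{(1,k)}=w_{(2,k)}=\alpha b_k .
$$
The only measure of rounding that we need is
$$
\theta_n:=\min_{j:\,w_j>0}\frac{n_j}{nw_j},\qquad\text{which satisfies }\theta_n\to1 .
$$

Let $\Delta:=\mathcal P(\mathcal Z)^{3K}$. For $\mathbf Q=(Q_j)_j\in\Delta$, let $\mathbb P_{\mathbf Q}$ be the law under which all outputs are independent and those in block $j$ have distribution $Q_j$. The corresponding expectation is $\mathbb E_{\mathbf Q}$. Let $\mathbf T\in\Delta$ be the tuple of empirical distributions of the blocks, with $T_j$ uniform if $n_j=0$. Put
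$$
D_w(\mathbf Q\|\mathbf R):=\sum_j w_jD(Q_j\|R_j).
$$

Let $\Phi(P,P',P'')\in\Delta$ have entries $PW_k$, $P'W_k$ and $P''W_k$ in blocks $(0,k)$, $(1,k)$ and $(2,k)$. Define
$$
\mathcal C:=\{\Phi(\tilde P_1,\tilde P_1,\tilde P_2):\tilde P_1,\tilde P_2\in\mathcal P(\mathcal X)\},\qquad \mathbf S:=\Phi(P_2,P_1,P_2).
$$
The possible laws under $\mathrm H_1$ are $\mathbb P_{\mathbf R}$ with $\mathbf R\in\mathcal C$, and the target law under $\mathrm H_2$ is $\mathbb P_{\mathbf S}$. Since $\Phi$ is linear, $\mathcal C$ is compact and convex. With $\bar P=(P_1+P_2)/2$, it contains $\mathbf U:=\Phi(\bar P,\bar P,\bar P)$, and $S_j\ll U_j$ for every $j$.

Next, define
$$
G(\mathbf Q):=\min_{\mathbf R\in\mathcal C}D_w(\mathbf Q\|\mathbf R),\qquad
f(\lambda):=\min_{\mathbf Q\in\Delta:\ G(\mathbf Q)\le\lambda}D_w(\mathbf Q\|\mathbf S). \tag{1}
$$
The quantity $D_w(\mathbf Q\|\Phi(P,P',P''))$ is the linear combination of divergences $\mathrm{LD}$ of [3]. Hence $\{G\le\lambda\}$ is the set $\mathcal Q_\lambda$ of [3], and $f(\lambda)$ is exactly the exponent $f_\alpha(P_1,P_2|\mathbf a,\mathbf b,\mathcal W)$ defined there.

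The function $G$ is convex and lower semicontinuous, because it is a partial minimum of such a function over a compact convex set. The function $f$ is convex, as one sees by mixing minimizers.

Finally, $D_w(\mathbf Q\|\mathbf S)$ is finite exactly on the compact convex set
$$
\mathcal F:=\{\mathbf Q\in\Delta:\ Q_j\ll S_j\text{ whenever }w_j>0\}.
$$
Let
$$
\lambda_0:=\min_{\mathbf Q\in\mathcal F}G(\mathbf Q)\ \le\ D_w(\mathbf S\|\mathbf U)<\infty .
$$
Then $f(\lambda)<\infty$ if and only if $\lambda\ge\lambda_0$.

### C. Main Results

**Theorem 1.** *For any $\alpha,\lambda\ge0$ and any $(P_1,P_2)\in\mathcal P(\mathcal X)^2$, we have $\liminf_{n}E_n^*(\lambda)\ge f(\lambda)$. If $\lambda\ne\lambda_0$, then*
$$
\lim_{n\to\infty}E_n^*(\lambda)=f(\lambda). \tag{2}
$$

Appendix A contains the proof. We make three comments.

Firstly, (2) is the conclusion of [3, Theorem 1]. The channels and target distributions may have zeros, a block may have $w_j=0$ without being empty, and $f(\lambda)$ may be infinite. The restriction $\lambda\ne\lambda_0$ is absent from [3], but Section II-D shows that it cannot be removed.

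In many cases it excludes no positive $\lambda$. If some $x$ lies in the supports of both $P_1$ and $P_2$, then $\Phi(\delta_x,\delta_x,\delta_x)\in\mathcal C\cap\mathcal F$, so $\lambda_0=0$. Likewise, $\lambda_0=0$ if all the $P_iW_k$ have full support.

Secondly, our test thresholds an affine function of $\mathbf T$. This function depends on the target pair, which the definition of $E_n^*$ permits. The test in [3] does not depend on the target pair, and its optimality follows from a comparison with ours. To state this, let $G_n$ and $f_n$ be given by (1) with the weights $n_j/n$ in place of $w_j$. Let $c_n:=|\mathcal Z|\sum_j\log(n_j+1)$.

**Corollary 2.** *(i) For every $n$ and $\lambda\ge 0$, we have $E_n^*(\lambda)\ge f_n(\lambda)$.*

*(ii) The generalized Gutman test, which declares $\mathrm H_1$ if and only if $G_n(\mathbf T)\le\lambda+c_n/n$, is admissible. Its asymptotic type-II exponent is at least $f(\lambda)$ for every target pair.*

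This is proved in Appendix B.

Finally, the theorem also holds for an arbitrary measurable input alphabet $\mathcal X$, if the minimum defining $G$ is read as an infimum. The proof depends on $\mathcal X$ only through $\mathcal C$, $\mathbf S$ and $\mathbf U$, so it suffices to check that $\mathcal C$ may be replaced by its closure. Admissibility is unaffected, since $\mathbb P_{\mathbf R}$ is continuous in $\mathbf R$. To see that $G$ is unaffected, take $\mathbf R$ in the closure and $\mathbf R^\circ$ in the relative interior of $\mathcal C$. For $0<\varepsilon<1$, the mixture $\mathbf R_\varepsilon=(1-\varepsilon)\mathbf R+\varepsilon\mathbf R^\circ$ lies in $\mathcal C$ [14, Theorem 6.1], and
$$
D_w(\mathbf Q\|\mathbf R_\varepsilon)\le D_w(\mathbf Q\|\mathbf R)-(1+2\alpha)\log(1-\varepsilon).
$$

### D. Further Discussions on the Critical Value $\lambda_0$

**Proposition 3.** *If $\theta_n\ge1$, then $E_n^*(\lambda_0)=\infty$, although $f(\lambda_0)<\infty$.*

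The proof is in Appendix C. The hypothesis holds for all $n$ when $K=1$. It also holds whenever the block lengths are exactly $nw_j$. In these cases, (2) is false at $\lambda_0$.

The following example has $\lambda_0>0$. It also shows that no formula in the limiting proportions can be valid at $\lambda_0$ in general.

Let $\mathcal X=\mathcal Z=\{1,2\}$, let $W_1$ be the identity channel, and let $W_2$ have constant output. Take $\alpha=1$, $\mathbf a=\mathbf b=(1,0)$, $P_1=\delta_1$ and $P_2=\delta_2$. Then
$$
\lambda_0=\min_{0<p<1}\log\frac1{p(1-p)}=\log4,\qquad f(\lambda_0)=0 .
$$
Under $\mathrm H_2$, only one outcome is possible. Consider two assignments of channels.

- Suppose that every symbol is sent through $W_1$. Under $\mathrm H_1$, that outcome has probability at most $\max_p p^n(1-p)^n=4^{-n}$. The test that declares $\mathrm H_2$ on this outcome alone is admissible and has $\beta_2=0$. Thus $E_n^*(\lambda_0)=\infty$.
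- Suppose instead that exactly one source symbol is sent through $W_2$. Under $\mathrm H_1$ with $\tilde P_1$ uniform and $\tilde P_2=\delta_2$, the outcome now has probability $2\cdot4^{-n}$. Every admissible test must declare $\mathrm H_1$ on it. Thus $E_n^*(\lambda_0)=0$.

The two assignments have the same limiting proportions. If we alternate between them, $E_n^*(\lambda_0)$ has no limit.

The step of [3] that fails here is the last step of the converse. That argument bounds $\beta_2$ below in terms of the probability that $G(\mathbf T)$ is slightly smaller than $\lambda$, and then passes to the limit. At $\lambda=\lambda_0$, this probability is zero.

## III. Conclusion and Future Work

We obtained the optimal type-II exponent of [3] from the log-sum inequality and the convexity of the null hypothesis, and we identified the one value of $\lambda$ at which the formula can fail. We have not treated the $m$-ary problem with rejection studied in [3]. Its decision regions need not be convex, and it would be interesting to find an equally direct achievability proof for it.

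## Appendix

### A. Proof of Theorem 1

Let $\mathbf Q,\mathbf R\in\Delta$. The log-likelihood ratio of the observed outputs is linear in $\mathbf T$:
$$
\ell_{\mathbf Q,\mathbf R}:=\log\frac{d\mathbb P_{\mathbf Q}}{d\mathbb P_{\mathbf R}}=\sum_jn_j\sum_zT_j(z)\log\frac{Q_j(z)}{R_j(z)} . \tag{3}
$$
Let $\mathcal E$ be an event with $\mathbb P_{\mathbf Q}(\mathcal E)>0$, on which $\ell_{\mathbf Q,\mathbf R}$ is finite $\mathbb P_{\mathbf Q}$-almost surely. The log-sum inequality states that
$$
\log\frac{\mathbb P_{\mathbf Q}(\mathcal E)}{\mathbb P_{\mathbf R}(\mathcal E)}\le\mathbb E_{\mathbf Q}[\ell_{\mathbf Q,\mathbf R}\mid\mathcal E]. \tag{4}
$$
Indeed, the right side minus the left side is the relative entropy between the two conditional laws given $\mathcal E$.

**Lemma 4.** *(a) For any $\mathbf R\in\Delta$ and any convex set $\Gamma\subseteq\Delta$,*
$$
\mathbb P_{\mathbf R}\{\mathbf T\in\Gamma\}\le\exp\Big(-n\theta_n\inf_{\mathbf Q\in\Gamma}D_w(\mathbf Q\|\mathbf R)\Big).
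$$

*(b) Fix $\mathbf Q,\mathbf R\in\Delta$ with $Q_j\ll R_j$ for all $j$. Uniformly over events $\mathcal E$ with $\mathbb P_{\mathbf Q}(\mathcal E)\ge\frac12$,*
$$
\mathbb P_{\mathbf R}(\mathcal E)\ge\exp\big(-nD_w(\mathbf Q\|\mathbf R)-o(n)\big).
$$

*Proof.* (a) We may assume that $\mathcal E=\{\mathbf T\in\Gamma\}$ has positive probability under $\mathbb P_{\mathbf R}$. Put
$$
\mathbf Q:=\mathbb E_{\mathbf R}[\mathbf T\mid\mathcal E],
$$
which lies in $\Gamma$ by convexity. Any symbol that can occur in block $j$ under $\mathbb P_{\mathbf R}(\cdot\mid\mathcal E)$ has positive probability under $Q_j$. Hence (4) applies with $\mathbf Q$ and $\mathbf R$ interchanged. Using $\mathbb P_{\mathbf Q}(\mathcal E)\le1$ and the linearity in (3), we get
$$
\log\mathbb P_{\mathbf R}(\mathcal E)\le\mathbb E_{\mathbf R}[\ell_{\mathbf R,\mathbf Q}\mid\mathcal E]=-\sum_jn_jD(Q_j\|R_j)\le-n\theta_nD_w(\mathbf Q\|\mathbf R).
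$$

(b) Under $\mathbb P_{\mathbf Q}$, the variable $\ell=\ell_{\mathbf Q,\mathbf R}$ is a sum of $n+2N$ independent, uniformly bounded terms. Its variance is therefore $O(n)$, and its mean is
$$
m=\sum_jn_jD(Q_j\|R_j)=nD_w(\mathbf Q\|\mathbf R)+o(n).
$$
By (4) and the Cauchy–Schwarz inequality,
$$
-\log\mathbb P_{\mathbf R}(\mathcal E)\le\log2+\mathbb E_{\mathbf Q}[\ell\mid\mathcal E]\le\log2+m+2\,\mathbb E_{\mathbf Q}|\ell-m|=m+O(\sqrt n).\qquad\blacksquare
$$

#### 1) Achievability

There is nothing to prove if $f(\lambda)=0$, so fix $0\le E<f(\lambda)$. The sets $\{G\le\lambda\}$ and $\{D_w(\cdot\|\mathbf S)\le E\}$ are nonempty, compact and convex. By (1), they are disjoint. Choose an affine function $\varphi$ that is negative on the first and positive on the second.

Let $\mathcal V:=\{\mathbf Q\in\Delta:\varphi(\mathbf Q)\ge0\}$, and let $\gamma$ declare $\mathrm H_2$ if and only if $\mathbf T\in\mathcal V$. Since $\mathcal V$ is compact and $G$ is lower semicontinuous,
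$$
\lambda':=\min_{\mathcal V}G>\lambda .
$$
On $\Delta\setminus\mathcal V$, we have $D_w(\cdot\|\mathbf S)>E$. Both $\mathcal V$ and $\Delta\setminus\mathcal V$ are convex, so Lemma 4(a) gives
$$
\sup_{\mathbf R\in\mathcal C}\mathbb P_{\mathbf R}\{\mathbf T\in\mathcal V\}\le e^{-n\theta_n\lambda'},\qquad
\mathbb P_{\mathbf S}\{\mathbf T\notin\mathcal V\}\le e^{-n\theta_nE}. \tag{5}
$$
For large $n$, we have $\theta_n\lambda'\ge\lambda$. Then $\gamma$ is admissible, and $E_n^*(\lambda)\ge\theta_nE$. Letting $n\to\infty$ and then $E\uparrow f(\lambda)$ proves that $\liminf_nE_n^*(\lambda)\ge f(\lambda)$.

#### 2) Converse

If $\lambda<\lambda_0$, then $f(\lambda)=\infty$ and (2) is already proved. Let $\lambda>\lambda_0$ and fix $E>f(\lambda)$. The function $f$ is convex and finite on $(\lambda_0,\infty)$, hence continuous there. So $f<E$ at some point below $\lambda$, and there exist $\mathbf Q\in\Delta$ and $\mathbf R\in\mathcal C$ with
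$$
D_w(\mathbf Q\|\mathbf R)<\lambda,\qquad D_w(\mathbf Q\|\mathbf S)<E. \tag{6}
$$

Set $Q_j:=S_j$ whenever $w_j=0$. This leaves (6) unchanged and gives $Q_j\ll S_j\ll U_j$ for all $j$. Then replace $\mathbf R$ by $(1-\varepsilon)\mathbf R+\varepsilon\mathbf U\in\mathcal C$. Since $D_w(\mathbf Q\|\mathbf U)<\infty$, convexity shows that (6) still holds for small $\varepsilon>0$. Now $Q_j\ll R_j$ for all $j$ as well.

Consider any admissible test. One of its two decision regions has $\mathbb P_{\mathbf Q}$-probability at least $\frac12$. If it is the region for $\mathrm H_2$, then Lemma 4(b) gives a type-I error probability under $\mathbb P_{\mathbf R}$ of at least
$$
\exp\big(-nD_w(\mathbf Q\|\mathbf R)-o(n)\big).
$$
By (6), this exceeds $e^{-n\lambda}$ once $n$ passes a threshold that does not depend on the test, contradicting admissibility.

For large $n$, it is therefore the region for $\mathrm H_1$. Lemma 4(b), applied to $\mathbf Q$ and $\mathbf S$, gives
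$$
\beta_2\ge\exp\big(-nD_w(\mathbf Q\|\mathbf S)-o(n)\big)\ge e^{-nE}.
$$
Hence $\limsup_nE_n^*(\lambda)\le E$. Letting $E\downarrow f(\lambda)$ completes the proof. $\blacksquare$

### B. Proof of Corollary 2

(i) Lemma 4(a) and the derivation of (5) are valid for any nonnegative weights that are not all zero. Fix $n$ and use the weights $n_j/n$, for which $\theta_n=1$. Then (5) gives $E_n^*(\lambda)\ge E$ for every $0\le E<f_n(\lambda)$.

(ii) With these same weights, Lemma 4(a) applied to a singleton gives
$$
\mathbb P_{\mathbf R}\{\mathbf T=\mathbf t\}\le e^{-nG_n(\mathbf t)}\qquad\text{for }\mathbf R\in\mathcal C.
$$
Since $\mathbf T$ takes at most $e^{c_n}$ values, the test is admissible.

Now return to the weights $w_j$, and take $E$, $\mathcal V$ and $\lambda'$ as in the achievability proof. For large $n$, we have $G_n\ge\theta_n\lambda'>\lambda+c_n/n$ on $\mathcal V$. So the generalized Gutman test declares $\mathrm H_2$ whenever $\mathbf T\in\mathcal V$. By (5), its type-II error probability is at most $e^{-n\theta_nE}$. Let $n\to\infty$ and then $E\uparrow f(\lambda)$. $\blacksquare$

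### C. Proof of Proposition 3

Declare $\mathrm H_2$ if and only if $\mathbf T\in\mathcal F$. Since $\theta_n\ge1$, every block with $w_j>0$ is nonempty. Thus $\mathbf T\in\mathcal F$ almost surely under $\mathbb P_{\mathbf S}$, and $\beta_2=0$. Since $\mathcal F$ is convex, Lemma 4(a) bounds every type-I error probability by $e^{-n\theta_n\lambda_0}\le e^{-n\lambda_0}$. The test is therefore admissible. $\blacksquare$
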